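\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathcal{P}^1}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\im}{\operatorname{Im}}

\title[Higher homotopy associativity of the Harris projection]{A short proof of the higher homotopy associativity of the Harris projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Harris's $p$-local splitting of a Lie group $G$ into a subgroup $H$ and the quotient $G/H$ defines a projection $G_{(p)}\to H_{(p)}$. We give a short proof of the theorem of Kishimoto and Miyauchi on when this projection is an $A_k$-map. A single bound covers all five families. It is sharp also for $(SO(2n),SO(2n-1))$, where a range of primes had been left undecided. One case of their statement needs correction: the projection $Spin(8)\to G_2$ is an H-map at the prime $5$.
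\end{abstract}

\maketitle

\section{Introduction}

After localization at a prime $p$, a compact Lie group usually splits as a product of simpler spaces. Such a splitting takes no account of the multiplication, and a number of papers measure how far it is from being multiplicative, by means of Samelson products or higher homotopies \cite{HKMO,HKO,HKT,KM}. We consider this problem for the splittings found by Harris \cite{Ha1,Ha2}.

Let $(G,H)$ and $p$ be as in the table of Theorem \ref{main}. In each case $H$ is the identity component of the fixed subgroup of an automorphism $\sigma$ of $G$. The order $r$ of $\sigma$ is $3$ for $(Spin(8),G_2)$ and $2$ otherwise. Let $\iota\colon H\to G$ be the inclusion and $\rho\colon G\to G/H$ the quotient map, and define $s\colon G/H\to G$ by $s(gH)=g\sigma(g)^{-1}$. By the work of Harris, $\rho s$ is a $p$-local homotopy equivalence. Hence so is
$$\mu\colon G/H\times H\to G,\qquad(x,h)\mapsto s(x)h.$$
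The \emph{projection} $q\colon G_{(p)}\to H_{(p)}$ is the second component of $\mu^{-1}$. Its compatibility with the multiplications is measured by Stasheff's $A_k$-maps \cite{St}, where an $A_2$-map is an H-map and an $A_\infty$-map is a loop map.

\begin{question}
Which pairs $(p,k)$ make $q$ an $A_k$-map?
\end{question}

Kishimoto and Miyauchi \cite[Theorem 1.2]{KM} state the following answer for $k\ge2$, in terms of the integers $a_k$ in the table. If $(G,H)\ne(SO(2n),SO(2n-1))$, the condition $p\ge a_k$ is necessary and sufficient. For the remaining pair, $p\ge a_k$ is sufficient and $p\ge a_k-n+2$ is necessary. We prove their theorem in the following form. Let $2m-1$ and $2l-1$ be the top degrees of the generators of $H^*(G;\mathbb{Q})$ and $H^*(G/H;\mathbb{Q})$, and put
$$d_k=(k-2)m+2l.$$
We omit the trivial pairs $(SU(2),Sp(1))$ and $(SO(2),SO(1))$, so that $l\le m<2l$.

\begin{theorem}\label{main}
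Let $k\ge 2$, and take $(G,H)$ and $p$ from the following table. The projection $q\colon G_{(p)}\to H_{(p)}$ is an $A_k$-map exactly when $p\ge d_k$ or $(G,H,p,k)=(Spin(8),G_2,5,2)$.
\begin{center}
\small
\renewcommand{\arraystretch}{1.2}
\setlength{\tabcolsep}{3pt}
\begin{tabular}{cc|cccc}
\hline
$G$&$H$&$p$&$m$&$l$&$a_k$\\\hline
$SU(2n+1)$&$SO(2n+1)$&$p\ge3$&$2n+1$&$2n+1$&$k(2n+1)$\\
$SU(2n)$&$Sp(n)$&$p\ge3$&$2n$&$2n-1$&$2kn-1$\\
$SO(2n)$&$SO(2n-1)$&$p\ge3$&$2n-2$&$n$&$2(k-1)(n-1)+n$\\
$E_6$&$F_4$&$p\ge5$&$12$&$9$&$12k-5$\\
$Spin(8)$&$G_2$&$p\ne3$&$6$&$4$&$6k-2$\\\hline
\end{tabular}
\end{center}
\end{theorem}

In the five rows, $d_k$ equals $k(2n+1)$, $2kn-2$, $a_k-n+2$, $12k-6$ and $6k-4$. Outside the third row, a prime satisfies $p\ge d_k$ if and only if $p\ge a_k$. Thus Theorem \ref{main} contains every assertion of \cite[Theorem 1.2]{KM} but one, and it closes the gap for $SO(2n)$. The one remaining assertion, that $Spin(8)\to G_2$ is not an H-map at $p=5$, is false; see Proposition \ref{five} and Remark \ref{gap}.

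The sufficiency proof in \cite{KM} builds on the work of Hasui, Kishimoto and Tsutaya \cite{HKT}. It reduces the size of the projective space $P^kG$ by comparing $G$ with a product of $A_k$-spaces. We obtain the reduction directly, by realizing the minimal resolution of $\F_p$ over $H_*(G;\F_p)$ with wedges of spheres. This is a minimal version of the constructions of Dold and Lashof \cite{DL} and Rothenberg and Steenrod \cite{RS}, and it needs no $A_k$-structures on spheres or products. After the reduction, $\PP$ is the only obstruction, and its $\sigma$-invariance gives the bound $d_k$.

For necessity we keep two ideas of \cite{KM}: the use of $\PP$ on $P^kG$ at large primes, and of Samelson products at small primes. The restriction from $E_6$ to $Spin(10)$ is taken from \cite{HKO,KM}. All our calculations are with power sums, so the general mod $p$ Wu formula and the invariants of $E_8$ are not needed. The Samelson products are detected by the integrality of the Chern character, a classical method which is also used in \cite{HKT} for $G_2$ at $p=5$. This reproves the cases we need of the results of \cite{B,HKMO,Ma}. It also replaces the $2$-primary calculation in $\pi_{14}(Spin(8))$ of \cite{KM} by a few lines.

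\section{Projective spaces of Lie groups}

From now on, spaces and maps are localized at $p$, and localized Lie groups are modeled by topological groups. Homology and cohomology have coefficients in $\F_p$ unless others are shown. A class of degree $2d$ is said to have \emph{weight} $d$, and $\Omega$ denotes the cohomology suspension.

In this section $p$ is odd, and $G$ is any compact connected semisimple Lie group without $p$-torsion in its homology. By Borel's theorem, $H^*(BG;\Z_{(p)})$ is a polynomial algebra on classes $x_i$ of weights $2\le n_1\le\cdots\le n_\nu$, and $H^*(G;\Z_{(p)})$ is an exterior algebra on the primitive classes $\Omega x_i$. Hence the Pontrjagin ring $\Lambda=H_*(G)$ is also exterior. If $p>n_\nu$, then $G$ is $p$-regular \cite{Ku,Se}: there are maps $\epsilon_i\colon S^{2n_i-1}\to G$, dual to the $\Omega x_i$, whose product
\begin{equation}\label{regular}
\epsilon_1\cdots\epsilon_\nu\colon S^{2n_1-1}\times\cdots\times S^{2n_\nu-1}\to G
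\end{equation}
is a homotopy equivalence. In particular, $\Sigma G$ is then a wedge of spheres.

Let $F\to X$ be a principal $G$-bundle. A map $a\colon A\to F$ trivializes the pullback of this bundle to $A$. So the bundle extends over the mapping cone of $A\to X$ as
\begin{equation}\label{cone}
F\cup_{\bar a}(CA\times G)\to X\cup CA,\qquad\bar a(x,g)=a(x)g.
\end{equation}
Starting with $G\to *$ and always taking $a$ to be the identity, one obtains the bundles $E^kG\to P^kG$ over the projective spaces \cite{DL}. Here $P^1G=\Sigma G$, and we write $j_k\colon P^kG\to BG$ for the classifying map. We use the following standard criterion \cite{St}; see also \cite{Ts}.

\begin{lemma}\label{Stasheff}
A map $G\to G'$ to a connected topological group is an $A_k$-map if and only if its adjoint $\Sigma G\to BG'$ extends over $P^kG$.
\end{lemma}

\begin{proposition}\label{small}
If $p>n_\nu$, then $j_k$ factors up to homotopy through a complex $X_k$ of dimension at most $2kn_\nu$ in which every product of $k+1$ reduced cohomology classes vanishes.
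\end{proposition}

\begin{proof}
We construct bundles $F_j\to X_j$ inductively, starting with $G\to*$. To pass from $j$ to $j+1$, apply \eqref{cone} to a map $a_j\colon A_j\to F_j$ from a wedge of spheres which represents a minimal set of generators of the $\Lambda$-module $\widetilde H_*(F_j)$. We claim that $a_j$ exists and that the inclusion $F_j\to F_{j+1}$ is null-homotopic.

For $j=0$, take $a_0=(\epsilon_1,\ldots,\epsilon_\nu)$. By \eqref{regular}, the first map in the fibre sequence $\Omega X_1\to G\to F_1$ has a right homotopy inverse, so the second is null-homotopic.

Let $j\ge1$. Since $F_{j-1}\to F_j$ is null-homotopic, $F_j$ is a homotopy retract of $F_j/F_{j-1}=\Sigma A_{j-1}\wedge G_+$, which is a finite wedge of simply connected spheres. So all classes in $\widetilde H_*(F_j)$ are spherical, and $a_j$ exists. Since the fibre inclusion $G\to F_j$ is null-homotopic, $\bar a_j$ extends to
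$$T=(A_j\times G)\cup CG\to F_j.$$
This map is onto in homology, and $T\simeq A_j\wedge G_+$ is a wedge of spheres. Hence it restricts to a homotopy equivalence on a subwedge. On the other hand, its composite with $F_j\to F_{j+1}$ extends over the contractible space $(CA_j\times G)\cup CG$. The claim follows.

We now have exact sequences of $\Lambda$-modules
$$0\to\widetilde H_*(F_{j+1})\to\widetilde H_*(\Sigma A_j)\otimes\Lambda\to\widetilde H_{*-1}(F_j)\to0,$$
which splice to a minimal free resolution of $\F_p$. Thus $\widetilde H_*(X_j/X_{j-1})\cong\operatorname{Tor}_j^\Lambda(\F_p,\F_p)$, graded by total degree. As $\Lambda$ is exterior, this is spanned by the divided power monomials of length $j$ in classes of degrees $2n_i$. So $\dim X_k\le2kn_\nu$. The assertion on products holds because $X_k$ is built from a point by attaching $k$ cones.

Finally, any $G$-map $E^jG\to F_j$ extends by the claim to a map $CE^jG\to F_{j+1}$, and hence to a $G$-map $E^{j+1}G\to F_{j+1}$. By induction there is a $G$-map $E^kG\to F_k$, and it covers the required factorization.
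\end{proof}

Maps from complexes of small dimension to $BG$ can be constructed from cohomology alone.

\begin{lemma}\label{realize}
Let $p>n_\nu$, and let $X$ be a complex of dimension at most $4p-4$. A homomorphism of graded rings $H^*(BG;\Z_{(p)})\to H^*(X;\Z_{(p)})$ is induced by a map $X\to BG$ if its mod $p$ reduction commutes with $\PP$.
\end{lemma}

\begin{proof}
Write $\PP x_i=f_i(x_1,\ldots,x_\nu)$. Let $E$ be the homotopy fibre of the map
$$\prod_iK(\Z_{(p)},2n_i)\to\prod_iK(\F_p,2n_i+2p-2)$$
with components $\PP u_i-f_i(u_1,\ldots,u_\nu)$, where the $u_i$ are the fundamental classes. The classes $x_i$ give a map $BG\to E$, and their images in $H^*(X;\Z_{(p)})$ give a map $X\to E$. It suffices to lift the latter through the former.

Each $f_i$ is decomposable, since its weight exceeds $n_\nu$. So $\Omega E$ is the product of the homotopy fibres of $\PP\colon K(\Z_{(p)},2n_i-1)\to K(\F_p,2n_i+2p-3)$. Since $\PP$ detects $\alpha_1$, the images of the $\epsilon_i$ and $\epsilon_i\circ\alpha_1$ generate the respective summands $\Z_{(p)}$ and $\Z/p$ of $\pi_*(\Omega E)$. In degrees at most $4p-4$, the homotopy groups of $S^{2n_i-1}$ are generated by the identity and $\alpha_1$ \cite[Chapter XIII]{To}. By \eqref{regular}, $\pi_*(G)\to\pi_*(\Omega E)$ is therefore bijective in these degrees, and the lift exists.
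\end{proof}

Put $R=H^*(BG)$ and $\mm=\widetilde H^*(BG)$. The next lemma goes back to Iwase \cite{I} and Hemmi \cite{He}. We recall the argument.

\begin{lemma}\label{truncate}
For $k\ge2$ there is an ideal $J\subset H^*(P^kG)$, closed under $\PP$ and restricting to zero on $\Sigma G$, such that $j_k$ induces an isomorphism $R/\mm^{k+1}\cong H^*(P^kG)/J$.
\end{lemma}

\begin{proof}
The filtration of $BG$ by the $P^iG$ gives a multiplicative spectral sequence whose $E_1$-term is the cobar complex $E_1^i=\widetilde H^*(G)^{\otimes i}$, and $E_2^i=E_\infty^i=\mm^i/\mm^{i+1}$. For $P^kG$, the $E_2$-term is the same for $i<k$, equals $E_1^k/\im d_1$ for $i=k$, and vanishes for $i>k$. This spectral sequence collapses by naturality, so $E_1^k/\im d_1\subset H^*(P^kG)$. Passing to indecomposables in each tensor factor and multiplying in $R$ defines a retraction
$$E_1^k/\im d_1\to\mm^k/\mm^{k+1},$$
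which commutes with $\PP$ by the Cartan formula. Let $J$ be its kernel. It is an ideal because it lies in the top filtration, and the other assertions are immediate.
\end{proof}

\section{Calculation of the Steenrod operation}

In this section $(G,H)$ and $p$ are as in Theorem \ref{main}, with $p$ odd. Then $G$ and $H$ have no $p$-torsion.

We first choose generators. The indecomposables of $H^*(G;\Z_{(p)})$ split as $\im q^*\oplus\im\rho^*$. On them $1-\sigma^*=\rho^*s^*$, which is zero on the first summand and an automorphism of the second. Since $r$ is prime to $p$, we can lift indecomposables equivariantly and write
$$H^*(BG;\Z_{(p)})=\Z_{(p)}[y_1,y_2,\ldots,z_1,z_2,\ldots],$$
where the $y_i$ are $\sigma$-invariant and $1-\sigma^*$ is an automorphism of the span of the $z_j$. The $z_j$ restrict to zero on $BH$. The restrictions $\bar y_i$ of the $y_i$ are polynomial generators of $H^*(BH;\Z_{(p)})$, and
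\begin{equation}\label{linear}
q^*\Omega\bar y_i\equiv\Omega y_i\quad\text{modulo decomposables}.
\end{equation}
All generators have weight at most $m$, and the $z_j$ have weight at most $l$. Define a ring homomorphism $\phi\colon H^*(BH;\Z_{(p)})\to H^*(BG;\Z_{(p)})$ by $\phi(\bar y_i)=y_i$.

\begin{lemma}\label{commute}
If $p\ge d_k$, then the homomorphism $H^*(BH)\to R/\mm^{k+1}$ induced by $\phi$ commutes with $\PP$.
\end{lemma}

\begin{proof}
Regard $u=\PP y_i-\phi(\PP\bar y_i)\in R$ as a polynomial in the $z_j$. Its constant part vanishes because $u$ restricts to zero on $BH$. Its linear part vanishes because $u$ is $\sigma$-invariant. A monomial with at most $k$ factors, at least two of which are among the $z_j$, has weight at most $(k-2)m+2l\le p$. Since $u$ has weight at least $p+1$, it lies in $\mm^{k+1}$.
\end{proof}

We turn to the converse. Call a subalgebra $B\subset R$ \emph{$k$-closed} if it is generated by homogeneous classes $y_i'\equiv y_i\bmod\mm^2$, one for each $i$, and $\PP B\subset B+\mm^{k+1}$.

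Let $t_1,t_2,\ldots$ be the standard coordinates of the maximal torus of a classical group, so that $\PP t_i=t_i^p$. For $SO(2n)$ and $Spin(2n)$, put $S_d=\sum_it_i^{2d}$. Then
\begin{equation}\label{power}
\PP S_d=2d\,S_{d+(p-1)/2}.
\end{equation}
The Pontrjagin classes $p_i$ are the elementary symmetric functions of the $t_i^2$, and $p_n=e^2$ for the Euler class $e$.

\begin{lemma}\label{classical}
Let $p<d_k$. There is no $k$-closed subalgebra in the following cases:
\begin{enumerate}
\item $G=SU(N)$ and $p>l$;
\item $G=SO(2n)$ and $p>2n$;
\item $(G,H)=(Spin(8),G_2)$ and $p\ge7$.
\end{enumerate}
\end{lemma}

\begin{proof}
Expand the $d$th power sum in elementary symmetric functions. By Waring's formula, the monomial with exponents $b_i$, where $\sum ib_i=d$, has coefficient $\pm d\,(\sum b_i-1)!/\prod b_i!$. Consequently every monomial of weight $p+1$ in $c_2,\ldots,c_N$ occurs in $\PP c_2=-\sum t_i^{p+1}$, and every monomial of weight $p+1$ in $p_1,\ldots,p_{n-1},e^2$ occurs in $\PP p_1=2S_{(p+1)/2}$. A $k$-closed subalgebra $B$ contains $c_2$ or $p_1$, respectively. So it suffices to find such a monomial $M\notin\mm^{k+1}$ which occurs in no element of $B$. Note that $p+1\le d_k$.

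(1) The $y_i'$ have even weights at most $l+1$, while $l$ is odd and $c_1=0$. So they do not involve $c_l$. Since $N\ge3$ and $2\le p+1-l\le(k-1)N$, the integer $p+1-l$ is a sum of at most $k-1$ integers between $2$ and $N$. Thus we can take $M$ divisible by $c_l$.

(2) Write $p+1-2n=(2n-2)b+2j$ with $b\ge0$ and $1\le j\le n-1$, and take $M=e^2p_jp_{n-1}^b$. Then $b\le k-3$, so $M\notin\mm^{k+1}$. Since $\sigma$ fixes the $p_i$ and negates $e$, we may take $y_i=p_i$. Any monomial of $y_i'$ involving $e$ is decomposable of weight at most $2n-2$, so it is $e$ times a nonempty product of classes $p_h$ with $h<n-1$. Hence a monomial divisible by $e^2$ which occurs in an element of $B$ has at least two factors $p_h$ with $h<n-1$. But $M$ has at most one.

(3) The $y_i'$ have weights $2$ and $6$, so $B\subset\F_p[p_3]+(p_1)$. Take $M=p_2^2p_3^b$ if $p+1=6b+8$, and $M=p_2^3p_3^b$ if $p+1=6b+12$. Since $p+1\le6k-4$, it has at most $k$ factors.
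\end{proof}

\begin{lemma}\label{E6}
For $(G,H)=(E_6,F_4)$ and $7\le p<12k-6$, there is no $k$-closed subalgebra.
\end{lemma}

\begin{proof}
Suppose that $B$ is $k$-closed. The $y_i$ have weights $2,6,8,12$, and the $z_j$ have weights $5,9$. We use the subgroups $Spin(9)\subset F_4$ and $Spin(9)\subset Spin(10)\subset E_6$. The power sums of the long roots of $F_4$,
$$\sum_{i<j\le4}\bigl((t_i+t_j)^{2d}+(t_i-t_j)^{2d}\bigr)=(8-2^{2d-1})S_d+\sum_{0<b<d}\binom{2d}{2b}S_bS_{d-b},$$
are invariant under the Weyl group, whose order is prime to $p$. So they lie in $H^*(BF_4)$; compare \cite[\S19]{BH}. In weights $2,6,8$ we have $B=R\cong H^*(BF_4)$ and $H^*(BSpin(10))\cong H^*(BSpin(9))$. Hence $B$ contains classes whose restrictions to $BSpin(10)$ are
$$w_2=S_1,\qquad w_6=4S_3-5S_1S_2,\qquad w_8=35S_2^2-60S_4+28S_1S_3.$$
Since $w_8$ is not divisible by $p_1$, it can serve as the generator of $R$ of weight $8$.

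Define an ungraded homomorphism $\chi\colon H^*(BSpin(10))\to\F_p[e]$ by $e\mapsto e$ and $(p_1,p_2,p_3,p_4)\mapsto(0,-6,0,-3)$, and apply it to $R$ by restriction. It sends $(S_1,S_2,S_3,S_4)$ to $(0,12,0,84)$, so $\chi(w_8)=0$. Let $\delta(x)$ be the coefficient of $e^2$ in $\chi(x)$.

In weights $2,6,8,12$, the only monomial involving $e$ is $p_1e^2$. So $\chi(B)\subset\F_p$ and $\delta(B)=0$. Moreover, $\chi$ kills the generators of weights $2,6,8$, and sends those of weights $5,9,12$ to scalar multiples of $e,e,1$. So a monomial in $\mm^{k+1}$ with $\delta\ne0$ has weight at least $12(k-1)+10$. Therefore
\begin{equation}\label{vanish}
\delta=0\text{ on }\PP B\text{ and on }\PP\PP B\text{ in weights at most }12k-6.
\end{equation}

We contradict \eqref{vanish}. The identity $\sum_d\chi(S_d)x^d/d=-\log(1-6x^2-3x^4-e^2x^5)$, read over $\mathbb{Q}$ before reduction mod $p$, gives
$$\delta(S_{2j+3})=(2j+3)U_j,\qquad U_j=\frac{\alpha^j-\beta^j}{\alpha-\beta},\qquad\alpha,\beta=3\pm2\sqrt3\in\F_{p^2}.$$
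In particular, $U_2=6$ and $U_3=39$. If $p=7$, then $\chi$ kills $S_1$, $S_4$ and $S_7=S_1^7$. So \eqref{power} gives $\delta(\PP\PP w_6)=288\,\delta(S_9)=288\cdot9\cdot39\ne0$ in weight $18$, contradicting \eqref{vanish}. If $p\ge11$, then \eqref{power} gives
\begin{align*}
\delta(\PP w_2)&=2\delta(S_{2j+3})=U_j&&(p=4j+5),\\
\delta(\PP w_8)&=3360\,\delta(S_{2j+3})-480\,\delta(S_{2j+5})\\
&=1680(3U_j-U_{j+1})=-840(\alpha^j+\beta^j)&&(p=4j+3).
\end{align*}
The weights $p+1$ and $p+7$ are at most $12k-6$; in the second case this is because $12k-9$ is not prime. So by \eqref{vanish}, $\gamma=\alpha/\beta$ satisfies $\gamma^{4j}=1$. The Frobenius map permutes $\alpha$ and $\beta$, so $\gamma^p=\gamma^{\pm1}$, and hence $\gamma^4=1$ or $\gamma^6=1$. Then $\gamma+\gamma^{-1}=-14$ is one of $0,\pm1,\pm2$, which forces $p=13$. But for $p=13$ we have $\delta(\PP w_2)=U_2\ne0$.
\end{proof}

\section{Proof of the main theorem}

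Let $(G,H)$, $p$ and $k$ be as in Theorem \ref{main}.

\begin{proposition}\label{sufficient}
If $p\ge d_k$, then $q$ is an $A_k$-map.
\end{proposition}

\begin{proof}
Since $2l>m$, we have $p-1\ge(k-1)m$. So $p>m$ and $2km\le4p-4$. Factor $j_k$ as $P^kG\to X_k\xrightarrow{g}BG$ by Proposition \ref{small}. As $g^*$ kills $\mm^{k+1}$, Lemmas \ref{commute} and \ref{realize} show that $g^*\phi$ is induced by a map $X_k\to BH$. By Lemma \ref{Stasheff}, the composite $P^kG\to X_k\to BH$ yields an $A_k$-map $f\colon G\to H$ with $f^*\Omega\bar y_i=\Omega y_i$.

It remains to identify $f$ with $q$. By \eqref{regular}, an H-map from $G$ or $H$ to $H$ is determined up to homotopy by its restrictions to spheres of dimension less than $2p$. In this range $\pi_*(H)$ is torsion free and detected by the classes $\Omega\bar y_i$. Hence $f\iota\simeq1$ and $f\sigma\simeq f$. The latter gives $fs\rho\simeq f\cdot(f\sigma)^{-1}\simeq*$, and so $fs\simeq*$ because $\rho$ has a right homotopy inverse. Thus $f\mu$ is homotopic to the second projection, that is, $f\simeq q$.
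\end{proof}

\begin{lemma}\label{closed}
If $p$ is odd and $q$ is an $A_k$-map, then $R$ has a $k$-closed subalgebra.
\end{lemma}

\begin{proof}
Lemmas \ref{Stasheff} and \ref{truncate} give a ring homomorphism $H^*(BH)\to H^*(P^kG)\to R/\mm^{k+1}$ commuting with $\PP$. Let $y_i'\in R$ represent the image of $\bar y_i$. Restriction to $\Sigma G$ shows that $\Omega y_i'=q^*\Omega\bar y_i$, so $y_i'\equiv y_i\bmod\mm^2$ by \eqref{linear}. The $y_i'$ generate the required subalgebra.
\end{proof}

For the remaining primes we use Whitehead products. Identify $\pi_*(BG)$ with $\pi_{*-1}(G)$, so that Whitehead and Samelson products agree up to sign. The operator $1-\sigma_*=s_*\rho_*$ is zero on $\im\iota_*$ and an automorphism of $\im s_*=\operatorname{Ker}q_*$. Hence
\begin{equation}\label{average}
r\,\iota_*q_*=1+\sigma_*+\cdots+\sigma_*^{r-1}.
\end{equation}
Since H-maps preserve Samelson products, it follows that
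\begin{equation}\label{Whitehead}
\sum_{i=0}^{r-1}[\sigma_*^ia,\sigma_*^ib]=0\quad\text{if $q$ is an H-map and }q_*a=0.
\end{equation}
We test this relation by Bott integrality, in the following form. Let $X$ be a finite complex such that $\Sigma X$ is a wedge of spheres, and let $V$ be a complex representation of $G$. Then any map $X\to BG$ pulls $\ch V$ back into $H^*(X;\Z_{(p)})$. We write $\ch_d$ for the component of weight $d$, and omit pullbacks from the notation. For the vector representation of $SO(2n)$ or $Spin(2n)$ we have $\ch_{2d}=2S_d/(2d)!$.

\begin{proposition}\label{notH}
The projection $q$ is not an H-map in the following cases:
\begin{enumerate}
\item $G=SU(N)$ and $p\le l$;
\item $G=SO(2n)$ and $p<2n$;
\item $G=E_6$ and $p=5$;
\item $(G,H)=(Spin(8),G_2)$ and $p=2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that $q$ is an H-map. In the first three cases $r=2$, so $\operatorname{Ker}q_*$ is the $(-1)$-eigenspace of $\sigma_*$. By \eqref{Whitehead}, any two elements $a,b$ of it have $[a,b]=0$, and so extend to a map from the product of the two spheres to $BG$. Let $u,v$ be the cohomology generators of these spheres.

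(1) Take generators $a\in\pi_{2p}(BG)$ and $b\in\pi_{2l}(BG)$. They are negated by $\sigma$, since $p$ and $l$ are odd. As $p+l>N$, the total Chern class on $S^{2p}\times S^{2l}$ is $1\pm(p-1)!\,u\pm(l-1)!\,v$. Newton's formula gives
$$\ch_{p+l}=\pm\frac{(p-1)!\,(l-1)!}{(p+l-1)!}\,uv,$$
which is not $p$-integral.

(2) Let $a=b=\theta$ classify the tangent bundle of $S^{2n}$. Reversing its orientation amounts to pulling it back by a reflection, so $\sigma_*\theta=-\theta$. On $S^{2n}\times S^{2n}$ we have $p_1=\cdots=p_{n-1}=0$ and $e=2(u+v)$. So $S_n=\pm ne^2=\pm8n\,uv$, and $\ch_{2n}=\pm8uv/(2n-1)!$ is not $p$-integral.

(3) Let $a=b$ be the image of the tangent bundle $\theta\in\pi_{10}(BSpin(10))$. It lies in $\operatorname{Ker}q_*$, because $S^3\to F_4$ is $10$-connected at $p=5$ and so $\pi_9(F_4)=0$. The resulting homomorphism $H^*(BE_6;\mathbb{Q})\to H^*(S^{10}\times S^{10};\mathbb{Q})$ is given by restricting to $Spin(10)$ and putting $p_1=\cdots=p_4=0$ and $e=2(u+v)$. Indeed, this holds for the generator of weight $5$, and both maps kill the other generators for degree reasons.

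Let $V$ be the $27$-dimensional representation. Its restriction to $Spin(10)$ is the sum of a trivial, a vector and a half-spin representation. To find the coefficient of $e^2$ in $\ch_{10}V$, evaluate at $t_i=\exp(2\pi\sqrt{-1}\,i/5)$, where $p_1=\cdots=p_4=0$ and $e=1$. Since $\sum t_i=0$, the half-spin weights become $0$, $-t_i$ and $t_i+t_j$ $(i<j)$, up to a common sign. So the tenth powers of the $27$ weights add up to
$$15+\sum_{i<j}(t_i+t_j)^{10}=15+\tfrac12\bigl(25(1+252+1)-5\cdot2^{10}\bigr)=630.$$
Thus $\ch_{10}V=630\cdot8uv/10!=uv/720$, which is not $5$-integral.

(4) Let $W$ be obtained from $S^8\vee S^8\vee S^8$ by attaching a $16$-cell along the sum of the Whitehead squares of the three inclusions. Then $\Sigma W$ is a wedge of spheres. The cohomology generators $u_0,u_1,u_2$ of degree $8$ and $w$ of degree $16$ satisfy $u_i^2=2w$, and $u_iu_j=0$ for $i\ne j$. Let $\theta\in\pi_8(BSpin(8))$ be the tangent bundle. Since $\pi_7(G_2)=0$ \cite{Mi}, \eqref{Whitehead} shows that $(\theta,\sigma_*\theta,\sigma_*^2\theta)$ extends to $W\to BSpin(8)$.

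By triality, the vector bundles of $\sigma_*\theta$ and $\sigma_*^2\theta$ are the half-spin bundles of $S^8$. These are the octonionic Hopf bundles, with $p_2=\pm6$ and $e=\pm1$. So on $W$ we have $p_2=\pm6u_1\pm6u_2$ and $e=2u_0\pm u_1\pm u_2$, whence
\begin{equation}\label{W}
p_2^2=144w,\qquad e^2=12w.
\end{equation}
Thus $\ch_8=2(2p_2^2-4e^2)/8!=w/84$, which is not $2$-integral.
\end{proof}

One prime is left.

\begin{proposition}\label{five}
For $(G,H)=(Spin(8),G_2)$ and $p=5$, the projection $q$ is an H-map but not an $A_3$-map.
\end{proposition}

\begin{proof}
Put $K=G/H\simeq S^7\times S^7$. For odd $n\ge3$ and $0<t<30$, the $5$-local group $\pi_{n+t}(S^n)$ vanishes unless $t\in\{7,15,23\}$, or $n\le5$ and $t\in\{14,22\}$ \cite[Chapter XIII]{To}. There is a $5$-local fibration $S^3\to G_2\to S^{11}$, and $\pi_{10}(G_2)=0$ \cite{Mi}. Hence
\begin{equation}\label{groups}
\begin{aligned}
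\pi_d(H)&=0\quad(d=7,10,14,15,21,28),\\
\pi_d(K)&=0\quad(d=10,18,21).
\end{aligned}
\end{equation}

We first show that $q$ is an H-map. Let $a\in\pi_7(G)$. The cells of $H\wedge S^7$ have dimensions $10,18,21$, so by \eqref{groups} the Samelson product $\langle\iota,a\rangle\colon H\wedge S^7\to G$ lifts to $H$. It is therefore fixed by $\sigma$, which means that $\langle\iota,a-\sigma_*a\rangle=0$. Since $1-\sigma_*$ is an automorphism of $\pi_7(G)=s_*\pi_7(K)$, we get $\langle\iota,a\rangle=0$ for all $a\in\pi_7(G)$.

Let $a,b$ be the restrictions of $s$ to the two factors of $K$. Then $s$ differs from their product by an element of $\pi_{14}(G)=a_*\pi_{14}(S^7)+b_*\pi_{14}(S^7)$. So $s$ is a product of maps which factor through $a$ or $b$, and hence it commutes with $\iota$ up to homotopy. Also, every map $K\times K\to H$ is null-homotopic by \eqref{groups}, so $s(x)s(x')\simeq s(\kappa(x,x'))$ for some $\kappa\colon K\times K\to K$. As maps on $(K\times H)^2$, we obtain
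$$\mu(x,h)\mu(x',h')\simeq s(x)s(x')hh'\simeq\mu(\kappa(x,x'),hh').$$
Thus $q$ is an H-map.

Now suppose that $q$ is an $A_3$-map, with extension $f\colon P^3G\to BH$. Since $\pi_{14}(H)=0$, \eqref{average} gives $\sum_i[\sigma_*^i\theta,\sigma_*^i\theta]=0$. So the map $W\to BG$ of the preceding proof exists here too. Let $Y$ be $S^4\times W$ without its top cell, and let $\omega\in\pi_{19}(Y)$ be the attaching map of that cell. Since $\pi_{10}(G)=0$, the map on $W$ and a generator of $\pi_4(BG)$ extend to $g\colon Y\to BG$. As $Y$ is obtained from a wedge of spheres by attaching one cone, it has category at most $2$. So $g$ lifts to $\tilde g\colon Y\to P^2G$ \cite{Ga}.

On $\pi_*(P^2G)$ we have $f_*=q_*(j_2)_*$. Indeed, this holds on the suspensions of elements of $\pi_*(G)$. These form a complement to $\operatorname{Ker}(j_2)_*$, and that kernel comes from $E^2G$ and so dies in $P^3G$. By \eqref{groups}, $f\tilde g$ is null-homotopic on $W$, so it factors through $Y/W$. This is a retract of $(S^4\times W)/W=S^4\wedge W_+$, because Whitehead products suspend trivially. Hence $q_*g_*\omega=(f\tilde g)_*\omega=0$. Since $\pi_{18}(K)=0$, we get $g_*\omega=0$, and so $g$ extends over $S^4\times W$.

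On $S^4\times W$, the class $p_1$ generates $H^4$ and $p_1^2=0$. Newton's formula gives
$$S_3=3(p_3-p_1p_2),\qquad S_5=-5\bigl(p_2(p_3-p_1p_2)+p_1e^2\bigr).$$
The integrality of $2S_3/6!$ and $2S_5/10!$ says that $5$ divides $S_3$ and $25$ divides $S_5$. So $5$ divides $p_1e^2$. But $p_1e^2=12p_1w$ by \eqref{W}, a contradiction.
\end{proof}

\begin{remark}\label{gap}
By \eqref{groups}, the $5$-local section of $Spin(8)\to Spin(8)/G_2$ is unique up to homotopy, so the exception does not depend on our choice of $s$. For $p=6k-7$, the argument of \cite{KM} rests on $\PP p_2$. However, the criterion applied there concerns classes corresponding to generators of $H^*(BH)$, and $H^*(BG_2)$ has no generator of degree $8$. For $k\ge3$ their conclusion is nevertheless correct, by Lemmas \ref{classical} and \ref{closed}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
If $p\ge d_k$, apply Proposition \ref{sufficient}. Let $p<d_k$. Proposition \ref{five} settles $(Spin(8),G_2)$ at $p=5$ for all $k$. Every other case is listed in Proposition \ref{notH}, Lemma \ref{classical} or Lemma \ref{E6}. In the cases of Proposition \ref{notH}, $q$ is not even an H-map. In those of the two lemmas, $q$ is not an $A_k$-map by Lemma \ref{closed}.
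\end{proof}

\end{document}
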